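# Smallest enclosing balls of random samples: explicit limit laws in every dimension and sharp support asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Henze recently proved joint weak convergence of the radius and centre of the smallest ball enclosing a spherically symmetric sample. He showed that in the Gumbel and Weibull regimes the ball has $d+1$ support points with probability tending to one, and he identified the Gumbel limit for $d=2$. We compute the joint limit explicitly in every dimension, in both regimes. We strengthen weak convergence to convergence in total variation and of all moments, with no smoothness assumption on the radial density. We also find the exact asymptotic probability of every possible number of support points. The last two results do not require spherical symmetry.

## 1. Setting and results

Let $d\ge2$, and let $\sigma$ be the uniform probability measure on the unit sphere $\mathbb S\subset\mathbb R^d$. Write $\kappa_j$ for the volume of the $j$-dimensional unit ball and put $\omega_j=j\kappa_j$.

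Let $X_1,X_2,\dots$ be independent copies of $X=\rho U$. Here $\rho>0$ has a density, $U\in\mathbb S$ is independent of $\rho$, and $U$ has a continuous, strictly positive density $w$ with respect to $\sigma$. Spherical symmetry is the case $w\equiv1$. Let $R_n$ and $C_n$ be the radius and centre of the smallest ball containing $X_1,\dots,X_n$, and let $K_n$ be the number of sample points on its boundary.

For $0<\gamma\le\infty$ put
$$H(x)=(1-x/\gamma)_+^\gamma,\qquad g=-H',$$
where $H(x)=g(x)=e^{-x}$ if $\gamma=\infty$. With $\tau(x)=\mathbb P(\rho>x)$, our standing assumption is that, for some $a_n,b_n>0$,
$$n\,\tau(a_n+b_nx)\to H(x),\qquad x\in\mathbb R. \tag{A}$$
This covers the whole Gumbel domain of attraction ($\gamma=\infty$) and the whole Weibull domain ($\gamma<\infty$). Set
$$T_n=\frac{R_n-a_n}{b_n},\qquad Z_n=\frac{C_n}{b_n},\qquad \varepsilon_n=\frac{b_n}{a_n}.$$
For every $x$, (A) forces $a_n+b_nx>0$ eventually. Hence $\varepsilon_n\to0$.

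### Previous results

The following results all assume spherical symmetry.

* Daniels [2] found the exact law of $(R_n,|C_n|)$ for planar Gaussian samples.
* Henze and Klatt [6] proved limit theorems for $R_n$, with limits given by Poisson variational problems. Their open problems include more explicit descriptions of these limits and extensions beyond spherical symmetry.
* Henze [5] proved that $(T_n,Z_n)$ converges weakly and that $\mathbb P(K_n=d+1)\to1$, without a rate. He did so in the Gumbel domain and for Weibull tails $\tau(1-s)\sim C_0s^\gamma$.
* In the Gumbel case, [5] identifies the limit for $d=2$, using Daniels' formula. In the Weibull case it proves moment convergence and a gamma factorisation. The Weibull density there contains an unevaluated integral over the $(d+1)$-tuples on $\mathbb S$ whose convex hull contains the origin, an integral of dimension $d^2-1$.

### New results

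For $s\ge0$ and $\theta_\phi=(\cos\phi,\sin\phi,0,\dots,0)$ define
$$M(s)=\int H(sv_1)\,\sigma(dv),\qquad 
\Psi(s,\phi)=s\int g(sv_1)\,v_2\,\ell(\theta_\phi\cdot v)\,\sigma(dv),$$
where
$$\ell(x)=\tfrac\pi2\operatorname{sgn}x+i\log|x|.$$
We have $M\ge1/2$, and Section 5 shows that $\Psi(s,\cdot)\in L^d(0,\pi)$. Also put
$$M_j(s)=\Gamma(j/2)(2/s)^{j/2-1}I_{j/2-1}(s),$$
where $I_\nu$ is the modified Bessel function. This is the mean of $e^{sv_1}$ over the unit sphere of $\mathbb R^j$, and $M_j'(s)=sM_{j+2}(s)/j$.

**Theorem 1 (explicit limit law).** Assume (A) and $w\equiv1$.

**(a)** The pair $(T_n,Z_n)$ converges in total variation, and with all moments, to the pair $(T,Z)$ given by
$$H(T)=\frac{Q}{M(S)},\qquad Z=(1-T/\gamma)\,S\,\Theta .$$
Here $Q,S,\Theta$ are independent, $Q\sim\mathrm{Gamma}(d+1,1)$, $\Theta\sim\sigma$, and
$$\boxed{\;F(s):=\mathbb P(S\le s)=\frac1{\pi M(s)^d}\int_0^\pi\Psi(s,\phi)^d\,d\phi .\;} \tag{1}$$

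**(b)** In the Gumbel case $M=M_d$, so $(T,Z)=(\log M_d(S)-\log Q,\;S\Theta)$. With $x=s\cos\phi$ and $y=s\sin\phi$,
$$\Psi(s,\phi)=\frac{\sqrt\pi\,\Gamma(\frac d2)}{2\,\Gamma(\frac{d+1}2)}\;yM_{d+1}(y)-\frac{iy}{d}\int_0^xM_{d+2}\Big(\sqrt{y^2+\zeta^2}\Big)\,d\zeta. \tag{2}$$
The limit law of the radius is
$$\mathbb P(T\le t)=\frac{e^{-(d+1)t}}{\pi\,d!}\int_0^\infty\!\!\int_0^\pi \Psi(s,\phi)^d\,M_d'(s)\,e^{-e^{-t}M_d(s)}\,d\phi\,ds. \tag{3}$$

**(c)** For $d=2$ and every $\gamma\in(0,\infty]$,
$$\mathbb P(S>s)=\frac1{M(s)^2}\int H(sv_1)H(-sv_1)\,\sigma(dv). \tag{4}$$

The number of integrations in (1) does not grow with $d$. For $\gamma=\infty$, formula (4) reduces to Daniels' limit $I_0(s)^{-2}$.

The second theorem needs more notation. Let $1\le k\le d$. For $\mathbf u=(u_0,\dots,u_k)\in\mathbb S^{k+1}$, let $\Delta(\mathbf u)$ be $k!$ times the $k$-volume of $\operatorname{conv}\mathbf u$. Let $B(\mathbf u)$ be the indicator that $\Delta(\mathbf u)>0$ and that $0$ lies in the relative interior of $\operatorname{conv}\mathbf u$. Define a finite measure on $\mathbb S^{k+1}$ by
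$$\pi_k(\cdot)=\frac{b_{d,k}}{(k+1)!\,\omega_d^{k+1}}\int_{G(d,k)}\int_{(\mathbb S\cap L)^{k+1}}\mathbf 1\{\mathbf u\in\cdot\}\,B(\mathbf u)\Delta(\mathbf u)^{d-k+1}\,d\mathbf u\,dL,
\qquad b_{d,k}=\frac{\omega_{d-k+1}\cdots\omega_d}{\omega_1\cdots\omega_k}.$$
Here $dL$ is the invariant probability measure on the Grassmannian, and $d\mathbf u$ is the product of $(k-1)$-dimensional Hausdorff measures. In particular:

* $\pi_d=B\Delta\,\sigma^{\otimes(d+1)}/(d+1)!$;
* $\pi_1$ is carried by antipodal pairs and has mass $2^{d-1}/\omega_d$.

For $(t,z)\in\mathbb R\times\mathbb R^d$ put
$$\Lambda(t,z)=\int H(t+z\cdot v)w(v)\,\sigma(dv),\qquad
p_k(t,z)=e^{-\Lambda(t,z)}\int\prod_{j=0}^k g(t+z\cdot u_j)w(u_j)\,\pi_k(d\mathbf u).$$

**Theorem 2 (total variation and support sizes).** Assume (A), with any $w$ as above.

**(a)** The function $p_d$ is a probability density. The density $p^{(n)}$ of $(T_n,Z_n)$ satisfies, for every $m\ge0$,
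$$\int(1+|t|+|z|)^m\,|p^{(n)}-p_d|\,dt\,dz\to0.$$

**(b)** For $1\le k\le d$, the constant $\mu_k=\int p_k$ is positive and finite, and
$$\mathbb P(K_n=k+1)\sim\mu_k\,\varepsilon_n^{\,d-k}.$$
Given $K_n=k+1$, the pair $(T_n,Z_n)$ converges weakly, and with all moments, to the law with density $p_k/\mu_k$. In particular,
$$\mathbb P(K_n\neq d+1)\sim\mu_{d-1}\,b_n/a_n.$$

Part (a) holds even when the normalised largest norm fails to converge in total variation, as happens for the radial density proportional to $e^{-x}\mathbf 1\{\sin x^2>0\}$. The random directions supply the smoothing. We do not treat the Fréchet regime.

Sections 2–4 prove Theorem 2. Section 5 proves the integral identity behind (1), Section 6 proves Theorem 1, and Section 7 gives examples. We abbreviate $a=a_n$, $b=b_n$, $\varepsilon=\varepsilon_n$. The letter $C$ denotes finite constants independent of $n$.

## 2. The exact density

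Call affinely independent points $x_0,\dots,x_k$ *well-centred* if their circumcentre, taken in their affine hull, lies in the relative interior of their convex hull. Their *circumball* is the $d$-dimensional ball with that centre whose boundary passes through them.

An enclosing ball is the smallest one exactly when its centre lies in the convex hull of the sample points on its boundary. By Carathéodory's theorem, this happens exactly when it is the circumball of a well-centred subset. Almost surely, the circumball of a subset has no further sample point on its boundary. So for $n\ge2$ there is almost surely exactly one well-centred subset whose circumball contains the sample. Its size is $K_n\in\{2,\dots,d+1\}$.

We use the spherical Blaschke–Petkantschin formula, which follows by combining Theorems 7.2.7 and 7.3.1 of [7]; see also [4]. For measurable $\psi\ge0$,
$$\int_{(\mathbb R^d)^{k+1}}\psi=b_{d,k}\int_{G(d,k)}\int_{\mathbb R^d}\int_0^\infty\int_{(\mathbb S\cap L)^{k+1}}\psi(c+ru_0,\dots,c+ru_k)\,r^{dk-1}\Delta(\mathbf u)^{d-k+1}\,d\mathbf u\,dr\,dc\,dL .$$
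Let $f$ be the density of $X$. Summing over subsets shows that the law of $(R_n,C_n)$, restricted to $\{K_n=k+1\}$, has density
$$\frac{n!}{(n-k-1)!}\;r^{dk-1}\;\mathbb P(|X-c|\le r)^{n-k-1}\int\prod_{j=0}^k\omega_df(c+ru_j)\,\pi_k(d\mathbf u). \tag{5}$$
Let $p_{n,k}(t,z)$ be $b^{d+1}$ times (5), evaluated at $r=a+bt$ and $c=bz$, and let it be zero if $r\le0$. Then $p^{(n)}=\sum_kp_{n,k}$.

## 3. A uniform bound

**Proposition 3.** For $1\le k\le d$ and $m\ge0$, and all large $n$,
$$\mathbb E\big[(1+|T_n|+|Z_n|)^m\,\mathbf 1\{K_n=k+1\}\big]\le C\varepsilon^{d-k}.$$

**Proof.**

*Step 1: quantiles.* Put $q_n(v)=\inf\{x\ge0:n\tau(x)\le v\}$ for $v>0$. Then $n\tau(q_n(v))=v$ for $v\le n$, and $q_n(v)=0$ for $v\ge n$. Let $A=1+1/\gamma$. We claim that, for each $\delta>0$, suitable constants $C$ and $C_1\ge1$, and all large $n$,
$$q_n(v)\le a+Cb\,v^{-\delta}\qquad(0<v\le1), \tag{6}$$
$$q_n(v)\ge a-Cb\,v^{A}\qquad(v\ge1), \tag{7}$$
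$$q_n(v/2)-q_n(v)\ge b\,v^{-1/(d-1)}/C_1\qquad(1\le v\le n/C_1). \tag{8}$$

Write $q_n(v)=\mathcal U(n/v)$, where $\mathcal U$ is the tail quantile function of $\rho$, and put $\mathcal D(y)=\mathcal U(2y)-\mathcal U(y)$. By [3, Theorem 1.1.6], condition (A) implies that $\mathcal U(xy)-\mathcal U(y)$, divided by a positive function of $y$, tends to $\gamma(1-x^{-1/\gamma})$ as $y\to\infty$. The limit is read as $\log x$ if $\gamma=\infty$. Hence $\mathcal D$ is regularly varying with index $-1/\gamma$. Potter's bound [3, Proposition B.1.9] gives, for each $\delta>0$, a number $y_0$ with
$$\frac{\mathcal D(y')}{\mathcal D(y)}\le2\Big(\frac{y'}y\Big)^{-1/\gamma}\max\Big(\frac{y'}y,\frac y{y'}\Big)^{\delta},\qquad y,y'\ge y_0 .$$
Also, (A) gives $\mathcal U(n)=a+o(b)$ and $\mathcal D(n)\asymp b$.

Potter's bound with $\delta=1/(d-1)$ gives (8). Summing $\mathcal D(2^jn)\le Cb\,2^{j\delta}$ gives (6). With $\delta=1$, summing $\mathcal D(2^{-j}n)\le Cb\,2^{jA}$ gives (7) for $v\le n/(2y_0)$, and we also get $bn^A\ge1/C$. For larger $v$ it follows that $a\le\mathcal U(2y_0)+Cbv^A\le C'bv^A$, so (7) holds because $q_n\ge0$.

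*Step 2: two deterministic estimates.* Let $x_0,\dots,x_k$ be well-centred, with circumradius $r=a+bt$ and circumcentre $c=bz$. Suppose $|x_j|=q_n(N_j)$ with $0<N_j<n$. Put
$$\lambda=1+n\,\mathbb P(|X-c|>r),\qquad N_*=\min(1,N_0,\dots,N_k),\qquad N^*=\max_jN_j .$$
We claim that
$$1+|t|+|z|\le C\lambda^AN_*^{-\delta},\qquad N^*\le C\lambda^2(1+|z|)^{d-1}. \tag{9}$$
Both proofs use the inequality $|X-c|\ge\rho-U\cdot c$.

Write $c=\sum\beta_jx_j$ as a convex combination. Then $r^2+|c|^2=\sum\beta_j|x_j|^2$, so (6) gives
$$\max(r,|c|)\le a+CbN_*^{-\delta}. \tag{10}$$
The event $\{U\cdot c\le-|c|/2\}$ has probability at least some $c_0\in(0,1]$ independent of $c$. Therefore $\lambda\ge c_0\,n\tau(r-|c|/2)$.

If $\lambda/c_0<n$, then $r-|c|/2\ge q_n(\lambda/c_0)$, and (7) gives $t-|z|/2\ge-C\lambda^A$. If $\lambda/c_0\ge n$, then (7) gives $a\le Cb\lambda^A$. In either case (10) yields the first bound in (9).

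For the second bound we may assume $N^*\ge C_1$. Put $v=N^*/C_1$ and $h=q_n(v/2)-q_n(v)$. We have
$$r-|c|\le\min_j|x_j|\le q_n(v).$$
So $X$ lies outside the ball whenever $\rho>q_n(v/2)$ and $-U\cdot c\ge|c|-h$. The latter event has probability at least $C^{-1}\min(1,h/|c|)^{(d-1)/2}$. By (8),
$$\lambda\ge C^{-1}\,v\,\Big(\frac{v^{-1/(d-1)}}{1+|z|}\Big)^{(d-1)/2}=C^{-1}v^{1/2}(1+|z|)^{-(d-1)/2}.$$
This proves (9).

*Step 3: the directions.* Now take $x_j=q_n(N_j)U_j$, with $N_j$ uniform on $(0,n)$, $U_j$ distributed as $U$, and all these variables independent. The $x_j$ are then independent copies of $X$. For any $W\ge1$ depending only on the $N_j$,
$$\mathbb P\big(\text{well-centred},\ 1+|t|+|z|\le W\ \big|\ N_0,\dots,N_k\big)\le C(\varepsilon W)^{d-k}. \tag{11}$$
This is trivial if $\varepsilon W>1/2$. Otherwise, on the event in question, every $|x_j|\ge r-|c|\ge a/2$. Some $\beta_j$ is at least $1/(k+1)$. The corresponding $U_j$ lies within distance
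$$\frac{|c|}{\beta_j|x_j|}\le2(k+1)\varepsilon W$$
of the linear span of the other $k$ directions. Since $w$ is bounded, $U$ lies within distance $\eta$ of a fixed subspace of dimension at most $k$ with probability at most $C\eta^{d-k}$. A union bound over $j$ proves (11).

*Step 4: summation.* For $n\ge2(k+1)$, the probability that the other $n-k-1$ points lie in the circumball is at most $e^{-(\lambda-1)/2}$.

For integers $l\ge1$ let $W_l=Cl^AN_*^{-\delta}$, with $C$ large. On $\{l\le\lambda<l+1\}$, (9) gives $1+|t|+|z|\le W_l$ and $N^*\le CW_l^{d+1}$. By (11) and $\binom n{k+1}\le n^{k+1}$, the expectation in the proposition is at most
$$C\varepsilon^{d-k}\sum_{l\ge1}e^{-l/2}\int_{(0,\infty)^{k+1}}W_l^{m+d}\,\mathbf 1\{N^*\le CW_l^{d+1}\}\,dN_0\cdots dN_k .$$
By symmetry we may restrict the integral to the region where $N_0$ is the smallest variable. Then $W_l$ depends only on $N_0$, and integrating the other variables contributes at most $CW_l^{d(d+1)}$.

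Choose $\delta$ with $\delta\,(m+d+d(d+1))<1$. The integral over $N_0<1$ is then bounded by a polynomial in $l$. So is the integral over $N_0\ge1$, where $W_l=Cl^A$ and $N_0\le CW_l^{d+1}$. Hence the series converges. ∎

## 4. Proof of Theorem 2

*Local form of the density.* Let $g_n$ be $n$ times the density of $(\rho^2-a^2)/(2ab)$. The convergence in (A) is locally uniform, because the functions are monotone and $H$ is continuous. Hence $\int_x^\infty g_n\to H(x)$, and $g_n(x)\,dx\to g(x)\,dx$ vaguely. We use the version of $f$ given by
$$n\,\omega_df(x)=\frac{w(x/|x|)}{ab\,|x|^{d-2}}\;g_n\Big(\frac{|x|^2-a^2}{2ab}\Big).$$
For $x=bz+(a+bt)u$ with $u\in\mathbb S$, the argument of $g_n$ equals exactly $t_n+z_n\cdot u$, where
$$(t_n,z_n)=\Xi_n(t,z):=\Big(t+\tfrac\varepsilon2(t^2+|z|^2),\ (1+\varepsilon t)z\Big).$$
The maps $\Xi_n$ tend to the identity in $C^1$ on compact sets.

For $(t,z)$ in a compact set and $n$ large, the ray from $0$ in direction $v$ leaves the ball with centre $bz$ and radius $a+bt$ at distance $a+b(t+z\cdot v+O(\varepsilon))$. Thus $n\,\mathbb P(|X-bz|>a+bt)\to\Lambda(t,z)$ locally uniformly. Since $dk-1-(d-1)(k+1)=-(d-k)$, formula (5) gives
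$$\varepsilon^{-(d-k)}p_{n,k}=(1+o(1))\,e^{-\Lambda}\;G_{n,k}\circ\Xi_n. \tag{12}$$
Here the $o(1)$ is uniform on compact sets, and
$$G_{n,k}(t,z)=\int\prod_{j=0}^kg_n(t+z\cdot u_j)w(u_j)\,\pi_k(d\mathbf u).$$
Define $G_k$ in the same way with $g$ in place of $g_n$, so that $p_k=e^{-\Lambda}G_k$.

*Proof of (b).* Fix $\mathbf u$ with $B(\mathbf u)=1$, and let $L$ be its $k$-dimensional linear span. The linear map
$$(t,z)\mapsto\big(t+z\cdot u_0,\dots,t+z\cdot u_k,\ \operatorname{proj}_{L^\perp}z\big)$$
is bijective with absolute Jacobian $\Delta(\mathbf u)$. So for continuous, compactly supported $\chi$, vague convergence of product measures gives
$$\int\chi(t,z)\prod_jg_n(t+z\cdot u_j)\,dt\,dz\to\int\chi(t,z)\prod_jg(t+z\cdot u_j)\,dt\,dz .$$
The left side is bounded in absolute value by $C_\chi/\Delta(\mathbf u)$, which is $\pi_k$-integrable. Dominated convergence shows that $G_{n,k}\,dt\,dz\to G_k\,dt\,dz$ vaguely.

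Changing variables by $\Xi_n$ replaces the test function $\chi e^{-\Lambda}$ by functions that converge to it uniformly and have a common compact support. By (12), $\varepsilon^{-(d-k)}p_{n,k}\,dt\,dz\to p_k\,dt\,dz$ vaguely.

Proposition 3 upgrades this to weak convergence of finite measures, with convergence of all moments. In particular $\varepsilon^{-(d-k)}\mathbb P(K_n=k+1)\to\mu_k<\infty$. Since $p_k>0$ near $(0,0)$, we have $\mu_k>0$.

*Proof of (a).* The probabilities $\mathbb P(K_n=k+1)$ sum to one and $\varepsilon\to0$. Hence (b) gives $\mu_d=1$.

Fix $(t,z)$ with $z\ne0$ and put $e=z/|z|$. For large $n$, $z_n=|z_n|e$. Let $\chi$ be continuous with compact support in $\mathbb S\setminus\{\pm e\}$. The image of $\chi w\,d\sigma$ under $v\mapsto e\cdot v$ has a continuous density $\psi$ with compact support in $(-1,1)$. Therefore
$$\int\chi(v)\,g_n(t_n+z_n\cdot v)\,w(v)\,\sigma(dv)=\int g_n(x)\,\psi\Big(\frac{x-t_n}{|z_n|}\Big)\frac{dx}{|z_n|}
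\to\int\chi(v)\,g(t+z\cdot v)\,w(v)\,\sigma(dv).$$
So these measures converge vaguely on $\mathbb S\setminus\{\pm e\}$, and so do their $(d+1)$-fold products. For $k=d$, the function $B\Delta$ is nonnegative and lower semicontinuous. By (12),
$$\liminf_n p^{(n)}(t,z)\ge\liminf_np_{n,d}(t,z)\ge p_d(t,z).$$
Both $p^{(n)}$ and $p_d$ are probability densities, so dominated convergence gives
$$\int|p^{(n)}-p_d|=2\int(p_d-p^{(n)})_+\to0.$$
The weighted statement follows from the Cauchy–Schwarz inequality and Proposition 3 with exponent $2m$. ∎

## 5. An identity for simplices containing the origin

For $\mathbf u\in\mathbb S^{d+1}$, let $D(\mathbf u)$ be the determinant with rows $(1,u_j^\top)$, $0\le j\le d$. Thus $\Delta=|D|$. For $f_0,\dots,f_d\in L^1(\sigma)$ define
$$\mathcal E(f_0,\dots,f_d)=\int B(\mathbf u)\operatorname{sgn}D(\mathbf u)\prod_{j=0}^df_j(u_j)\,\sigma^{\otimes(d+1)}(d\mathbf u).$$
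The kernel $B\operatorname{sgn}D$ is known in topology as Sullivan's Euler cocycle [8]. The form $\mathcal E$ is multilinear and alternating, and $|\mathcal E|\le\prod_j\|f_j\|_1$. Averaging over permutations of the $u_j$ gives
$$\mathcal E(\psi,v_1\psi,\dots,v_d\psi)=\int\prod_{j=0}^d\psi(u_j)\,\pi_d(d\mathbf u), \tag{13}$$
where $v_1,\dots,v_d$ are the coordinate functions on $\mathbb S$.

We first remove the indicator $B$ by Fourier inversion for a sum of exponential variables, a device familiar from simplex slicing [9]. What remains is a Jacobian determinant, which can be integrated by Green's theorem.

For $\delta>0$ let $\ell_\delta(x)=i\operatorname{Log}(\delta-ix)$, with the principal logarithm. Then $\ell_\delta'(x)=1/(\delta-ix)$. As $\delta\downarrow0$, $\ell_\delta(\theta\cdot v)\to\ell(\theta\cdot v)$ in $L^1(\sigma)$. By rotation invariance this is uniform in $\theta\in\mathbb S$.

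**Lemma 4.** Let $f_0,\dots,f_d$ be bounded, with $\int f_0\,d\sigma=1$ and $\int f_j\,d\sigma=0$ for $j\ge1$. Put $V_j(\xi)=\int f_j(v)\,\ell_1(\xi\cdot v)\,\sigma(dv)$. Then
$$\mathcal E(f_0,\dots,f_d)=(2\pi)^{-d}\int_{\mathbb R^d}\det\big(\partial_kV_j(\xi)\big)_{j,k=1}^d\,d\xi .$$
The integrand is bounded in modulus by $\prod_j\|f_j\|_\infty$ times a fixed integrable function.

**Proof.** The density of $v_1$ under $\sigma$ is bounded near $0$, so
$$\int\frac{\sigma(dv)}{|1-i\xi\cdot v|}\le C\,\frac{\log(2+|\xi|)}{1+|\xi|}.$$
The $(d+1)$-st power of the right side is integrable over $\mathbb R^d$. This justifies Fubini's theorem below and gives the stated bound. It also shows that $\prod_j(1-i\xi\cdot u_j)^{-1}$ is integrable in $\xi$ for almost every $\mathbf u$.

This product is the characteristic function of $\sum_jE_ju_j$, where the $E_j$ are independent standard exponential variables. The linear map $(E_j)\mapsto(\sum E_j,\sum E_ju_j)$ has absolute Jacobian $\Delta(\mathbf u)$. So $\sum E_ju_j$ has density
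$$x\mapsto\frac1{\Delta(\mathbf u)}\int_0^\infty e^{-y}\,\mathbf 1\{x\in y\operatorname{conv}\mathbf u\}\,dy .$$
For almost every $\mathbf u$, the origin is not on the boundary of $\operatorname{conv}\mathbf u$. The density is then continuous at $0$, with value $B(\mathbf u)/\Delta(\mathbf u)$. Fourier inversion gives
$$B(\mathbf u)\operatorname{sgn}D(\mathbf u)=(2\pi)^{-d}\int_{\mathbb R^d}\frac{D(\mathbf u)}{\prod_j(1-i\xi\cdot u_j)}\,d\xi .$$

Multiply by $\prod_jf_j(u_j)$ and integrate over $\mathbf u$. By multilinearity, the $\xi$-integrand becomes the determinant whose $j$-th row is
$$\int\frac{(1,v^\top)\,f_j(v)}{1-i\xi\cdot v}\,\sigma(dv).$$
Add $-i\xi_k$ times column $k$ to column $0$, for $k=1,\dots,d$. Column $0$ becomes $(\int f_j\,d\sigma)_j=(1,0,\dots,0)^\top$. The remaining minor is $\det(\partial_kV_j)$. ∎

Define
$$J(s)=\int\prod_{j=0}^dg(s\,e_1\cdot u_j)\,\pi_d(d\mathbf u).$$

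**Proposition 5.** For every $s_0>0$,
$$\int_0^{s_0}\frac{s^{d-1}J(s)}{M(s)^{d+1}}\,ds=\frac{\kappa_{d-1}}{d\,(2\pi)^d}\int_0^\pi\Big(\frac{\Psi(s_0,\phi)}{M(s_0)}\Big)^d\,d\phi. \tag{14}$$

**Proof.** Write $H^s(v)=H(sv_1)$ and $g^s(v)=g(sv_1)$. Then $H^s=g^s-(s/\gamma)v_1g^s$. By (13) and alternation, the left side of (14) equals
$$\int_0^{s_0}M(s)^{-d-1}\,\mathcal E\big(H^s,\ v_1g^s,\ sv_2g^s,\ \dots,\ sv_dg^s\big)\,ds. \tag{15}$$
We first show that (15) equals the right side of (14) for an arbitrary smooth function $H$ with $M>0$ on $[0,s_0]$, where $g=-H'$. We then approximate.

*Step 1: reduction to a half-plane.* Put
$$f_0=H^s/M(s),\qquad f_1=\partial_sf_0,\qquad f_j=sv_jg^s/M(s)\quad(2\le j\le d).$$
These functions satisfy the hypotheses of Lemma 4, with bounds uniform in $s\in[0,s_0]$. Since $f_1=-v_1g^s/M-(M'/M)f_0$, the integrand of (15) equals $-\mathcal E(f_0,\dots,f_d)$.

Write $\xi=(x,y\eta)$, with $y>0$ and $\eta$ a unit vector in $\mathbb R^{d-1}$. Symmetry under orthogonal maps fixing $e_1$ gives
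$$V_1(\xi)=V(x,y),\qquad (V_2,\dots,V_d)(\xi)=W(x,y)\,\eta,$$
where $V(x,y)=V_1(x,y,0,\dots,0)$ and $W(x,y)=V_2(x,y,0,\dots,0)$. These are smooth complex-valued functions, and $W(x,0)=0$. Hence
$$\det(\partial_kV_j)=(W/y)^{d-2}\,(V_xW_y-V_yW_x).$$
The unit sphere of $\mathbb R^{d-1}$ has measure $(d-1)\kappa_{d-1}$. Green's theorem on the upper half-disc of radius $R$ therefore gives
$$\int_{|\xi|\le R}\det(\partial_kV_j)\,d\xi=\kappa_{d-1}\iint dV\wedge d(W^{d-1})=-\kappa_{d-1}\int_0^\pi W^{d-1}\,\partial_\phi V\,d\phi. \tag{16}$$
In the last integral, $V$ and $W$ are evaluated at $(R\cos\phi,R\sin\phi)$.

*Step 2: integration in $s$.* Let $O_\phi$ be the rotation through the angle $\phi$ in the first two coordinates, and put
$$P(s,\phi)=\int f_0(v)\,\ell_1(R\,\theta_\phi\cdot v)\,\sigma(dv)=\int f_0(O_\phi v)\,\ell_1(Rv_1)\,\sigma(dv).$$
Direct differentiation gives $\partial_\phi[f_0(O_\phi v)]=f_2(O_\phi v)$. So on the arc, $V=\partial_sP$ and $W=\partial_\phi P$. Consequently $\partial_\phi V=\partial_sW$, and (16) equals
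$$-\frac{\kappa_{d-1}}d\;\partial_s\int_0^\pi W^d\,d\phi .$$
Integrate over $s\in[0,s_0]$, noting that $W=0$ at $s=0$.

Now let $R\to\infty$. Since $\ell_1(Rx)=\ell_{1/R}(x)+i\log R$ and $\int f_2\,d\sigma=0$, the function $W$ on the arc tends to $\Psi(s,\phi)/M(s)$ uniformly in $\phi$. The bound in Lemma 4 allows us to pass to the limit on the left of (16). This proves the identity for smooth $H$.

*Step 3: approximation.* Return to the given $H$. Choose smooth $\tilde g_l\to g$ in $L^1[-s_0,s_0]$, and put $\tilde H_l(x)=1-\int_0^x\tilde g_l$. Then $\tilde H_l\to H$ uniformly on $[-s_0,s_0]$. The corresponding functions $\tilde M_l$ converge uniformly on $[0,s_0]$ to $M\ge1/2$.

For $\psi\in L^1[-s_0,s_0]$ we have
$$\sup_{0<s\le s_0}\int s\,|\psi(sv_1)|\sqrt{1-v_1^2}\;\sigma(dv)\le C\|\psi\|_1,\qquad
\int_0^{s_0}\!\!\int|v_1\psi(sv_1)|\,\sigma(dv)\,ds\le\|\psi\|_1. \tag{17}$$
The first bound holds because $v_1$ has density proportional to $(1-x^2)^{(d-3)/2}$. The second follows by integrating in $s$ first. Apply (17) to $g$ and to $\tilde g_l-g$, and use $|v_j|\le\sqrt{1-v_1^2}$ for $j\ge2$. Since $|\mathcal E|\le\prod\|f_j\|_1$, the expression (15) converges under the approximation.

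For the right side of (14), write $\theta_\phi\cdot v=\varrho\cos(\phi-\phi_0)$ with $\varrho^2=v_1^2+v_2^2$. Then
$$|v_2|\;\|\ell(\theta_\phi\cdot v)\|_{L^d(d\phi)}\le C|v_2|\,(1+|\log\varrho|)\le C\sqrt{1-v_1^2}.$$
For the last inequality, note that $|\log\varrho|\le\log2$ if $|v_1|\ge1/2$, and that $|v_2|(1+|\log\varrho|)\le1$ always. By Minkowski's inequality and (17), the map $g\mapsto\Psi(s_0,\cdot)$ is bounded from $L^1[-s_0,s_0]$ to $L^d(0,\pi)$. So the right side of (14) converges as well. ∎

## 6. Proof of Theorem 1

**(a)** By Theorem 2, it suffices to identify the law with density $p_d$ when $w\equiv1$. We use the change of variables from Henze's Weibull gamma factorisation [5, Theorem 5.5], in a form that also covers $\gamma=\infty$. The gamma variable is the Poisson analogue of the beta law of Campi and Garatti [1] for random convex programs.

If $B(\mathbf u)=1$, then $z\cdot u_j\ge0$ for some $j$. So $p_d$ vanishes for $t>\gamma$. For $t<\gamma$ put $z=(1-t/\gamma)y$. Then
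$$H(t+z\cdot v)=H(t)H(y\cdot v),\qquad g(t+z\cdot v)=g(t)g(y\cdot v),\qquad (1-t/\gamma)g(t)=H(t).$$
In the variables $(t,y)$, the density is therefore
$$H(t)^d\,g(t)\,e^{-H(t)M(|y|)}\,J(|y|).$$
Substituting $q=H(t)M(|y|)$ turns it into
$$\frac{q^de^{-q}}{d!}\cdot\frac{d!\,J(|y|)}{M(|y|)^{d+1}},\qquad q>0,\ y\in\mathbb R^d .$$
This gives the asserted representation and independence, with
$$F(s_0)=d!\,\omega_d\int_0^{s_0}\frac{s^{d-1}J(s)}{M(s)^{d+1}}\,ds. \tag{18}$$
The duplication formula for the gamma function gives $d!\,\kappa_d\kappa_{d-1}=2^d\pi^{d-1}$. Hence Proposition 5 yields (1).

**(b)** Step 2 of Proposition 5 shows that $\Psi=M\lim_{R\to\infty}\partial_\phi P$. Differentiate the first expression for $P$, and then rotate by $O_\phi$. This gives
$$\Psi(s,\phi)=\lim_{\delta\downarrow0}\int e^{-xv_1+yv_2}\,\frac{v_2}{\delta-iv_1}\,\sigma(dv).$$
Insert $e^{-xv_1}=1-v_1\int_0^xe^{-\zeta v_1}\,d\zeta$.

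By symmetry in $v_1$, the first term contributes
$$\lim_{\delta\downarrow0}\int v_2e^{yv_2}\frac{\delta}{\delta^2+v_1^2}\,\sigma(dv)=\pi\cdot\frac{\Gamma(\frac d2)}{\sqrt\pi\,\Gamma(\frac{d-1}2)}\cdot M_{d-1}'(y).$$
The middle factor is the density of $v_1$ at $0$.

Since $v_1/(\delta-iv_1)\to i$ boundedly almost everywhere, the second term contributes
$$-i\int_0^x\partial_y\Big[M_d\big(\sqrt{\zeta^2+y^2}\big)\Big]\,d\zeta .$$
The relation $M_j'(s)=sM_{j+2}(s)/j$ now gives (2).

Finally, $T\le t$ means $M_d(S)\le e^tQ$, and $M_d$ increases from $1$ to $\infty$. Conditioning on $Q$ and substituting $Q=e^{-t}M_d(s)$ gives (3).

**(c)** The function $h(\alpha)=H(s\cos\alpha)/M(s)$ is even and absolutely continuous, and has mean one. Write $h=1+2\sum_{j\ge1}h_j\cos j\alpha$. The standard Fourier series of $\operatorname{sgn}\cos\alpha$ and $\log|\cos\alpha|$ give, in $L^2$,
$$\ell(\cos\alpha)=-i\log2+2\sum_{j\ge1}\frac{i^{j-1}}j\cos j\alpha .$$
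The function $\Psi(s,\cdot)/M(s)$ is the convolution of $h'$ with $\ell(\cos\cdot)$, with respect to $d\alpha/2\pi$. It therefore equals $-2\sum_{j\ge1}i^{j-1}h_j\sin j\phi$. By (1) and Parseval's identity,
$$F(s)=2\sum_{j\ge1}(-1)^{j-1}h_j^2=1-\frac1{2\pi}\int_0^{2\pi}h(\alpha)h(\alpha+\pi)\,d\alpha .$$
This is (4). ∎

## 7. Examples

**When is the radius half the diameter?** Almost surely, $2R_n$ equals the sample diameter exactly when $K_n=2$. In the spherically symmetric Gumbel case,
$$p_1(t,z)=2^{d-1}\omega_d^{-1}\,e^{-2t}\exp\{-e^{-t}M_d(|z|)\}.$$
Theorem 2 gives
$$\mathbb P(K_n=2)\sim\Big(\frac{2b_n}{a_n}\Big)^{d-1}\int_0^\infty\frac{s^{d-1}}{M_d(s)^2}\,ds .$$
For standard Gaussian samples, $\varepsilon_n\sim1/(2\log n)$. In $\mathbb R^3$ we have $M_3(s)=\sinh s/s$ and $\int_0^\infty s^4\sinh^{-2}s\,ds=\pi^4/30$. Hence
$$\mathbb P(K_n=2)\sim\frac{\pi^4}{30\,(\log n)^2}.$$

**Daniels' formula in dimension $d$.** Let $X$ be standard Gaussian, and let $F$ be given by (1) and (2). By (5) and (18), for every $n\ge d+1$ the law of $(R_n,|C_n|)$ restricted to $\{K_n=d+1\}$ has the exact density
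$$\frac{n!}{d!\,(n-d-1)!}\;r^{d^2-d}\left(\frac{\omega_d\,M_d(ry)\,e^{-(r^2+y^2)/2}}{(2\pi)^{d/2}}\right)^{d+1}F'(ry)\;\mathbb P(|X-ye_1|\le r)^{n-d-1}$$
at $(r,y)$. For $d=2$ we have $F'=2I_1/I_0^3$, and this is the three-point term of Daniels' formula. By Theorem 2, the remaining mass is asymptotic to $\mu_{d-1}/(2\log n)$.

**The uniform ball.** If $X$ is uniform in the unit ball, then $\gamma=1$ and $\varepsilon_n\sim1/(dn)$. Thus $\mathbb P(K_n=k+1)\sim\mu_k(dn)^{-(d-k)}$.

By [5, Corollary 5.6], the limit of $(n(1-R_n),-nC_n)$ is the inradius and incentre of the zero cell of a stationary isotropic Poisson hyperplane tessellation. So Theorem 1 also gives their joint law in every dimension. The variable $S$ is the distance of the incentre from the origin divided by the inradius. In the plane, (4) evaluates to
$$\mathbb P(S>s)=\begin{cases}1-s^2/2,&0\le s\le1,\\[1ex]
\dfrac{\pi\big[(2-s^2)\arcsin(1/s)+\sqrt{s^2-1}\,\big]}{\big[\pi/2+\arcsin(1/s)+\sqrt{s^2-1}\,\big]^2},&s>1.\end{cases}$$
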